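\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\KK}{\mathcal{K}}
\renewcommand{\O}{\mathbb{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\hu}{\widehat u}
\newcommand{\ho}{\widehat\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Energy bounds for Navier-Stokes flows in an infinite cylinder
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
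\maketitle

\begin{abstract}
We give a short proof of the energy bounds and the convergence theorem
of Gallay and Slijep\v{c}evi\'c for the unforced Navier-Stokes equations
in $\R\times\T$ with bounded initial data. The enstrophy, averaged
against a fixed weight, turns out to be a subsolution of the
one-dimensional heat equation, and it remains one after the averaged
vertical velocity is added or subtracted. The maximum principle then shows
that the velocity is uniformly bounded and that the flow relaxes
to constant states, with no exceptional set of large times. The argument
needs no estimate of the pressure, no Biot-Savart kernel, and no bound on the
fundamental solution of the vorticity equation.
\end{abstract}

\section{Introduction}\label{sec1}

This note concerns the free evolution of a viscous incompressible
fluid whose velocity is bounded but does not decay at infinity. The total
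energy of such a flow is infinite, and one has to understand how much of it
can accumulate in a given region before it is dissipated. In the plane,
solutions are global \cite{GIM,GMS}, and localized energy estimates show that
the velocity grows at most linearly in time \cite{Ze,Ga}. Much more can be
said about flows that are periodic in one direction, a setting studied by
Afendikov and Mielke \cite{AM}. We therefore work in the cylinder
$\O=\R\times\T$, $\T=\R/\Z$, with the equations
\begin{equation}\label{NS}
  \partial_t u+(u\cdot\nabla)u \,=\, \Delta u-\nabla p~,\qquad
  \div u \,=\, 0~,\qquad p \,=\, \sum_{k,\ell=1}^2 R_kR_\ell(u_ku_\ell)~,
\end{equation}
where $R_1,R_2$ are the Riesz transforms. Let $\BUC(\O)$ be the space of
bounded, uniformly continuous vector fields on $\O$. Each divergence-free
$u_0\in\BUC(\O)$ gives rise to a unique global mild solution
$u\in C^0([0,\infty),\BUC(\O))$, see \cite{GMS,AM}. Throughout, $u$ is this
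solution, and $C$ stands for constants that depend only on $u_0$.

We write $\langle g\rangle=\int_\T g\dd x_2$ for the vertical average of a
function, and $B_R=[-R,R]\times\T$. The mean horizontal speed
$\langle u_1\rangle$ is a constant $c$, and the Galilean change
$u\mapsto u(x_1+ct,x_2,t)-(c,0)$ produces a solution with
\begin{equation}\label{zero}
  \langle u_1\rangle \,=\, 0~.
\end{equation}
Our purpose is to give a simple proof of the following result of Gallay and
Slijep\v{c}evi\'c.

\begin{theorem}\label{thmGS} {\bf \cite[Theorems 1.2 and 1.3]{GS1}}
One has $\|u(t)\|_{L^\infty}\le C(1+t)^{1/6}$ for all $t\ge0$. If
\eqref{zero} holds, then for all $T,R,\epsilon>0$,
\begin{gather}\label{GSa}
  \sup_{x_1\in\R}\int_0^T\langle|u|^2\rangle(x_1,t)\dd t \,\le\, CT~,\\
  \label{GSb}
  \int_{B_R}|u(x,T)|^2\dd x+\int_0^T\!\!\int_{B_R}|\nabla u|^2\dd x\dd t
  \,\le\, C(R+T^{1/2})~,\\
  \label{GSc}
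  \lim_{T\to\infty}\frac1T\,\meas\Bigl\{t\in[0,T]\,\Big|\,
  \inf_{\mu\in\R}\,\sup_{x\in B_R}|u(x,t)-(0,\mu)|\ge\epsilon\Bigr\}
  \,=\, 0~.
\end{gather}
\end{theorem}

It is easier to prove a stronger statement. Let $m=\langle u_2\rangle$ be the
mean vertical speed.

\begin{theorem}\label{main}
If \eqref{zero} holds, then for all $R>0$,
\begin{align}\label{main1}
  \|u(t)\|_{L^\infty} \,&\le\, C~, && t\ge0~,\\
  \label{main2}
  \int_0^T\!\!\int_{B_R}|\nabla u|^2\dd x\dd t \,&\le\, C(R+T^{1/2})~,
  && T>0~,\\
  \label{main3}
  \sup_{x\in B_R}|u(x,t)-(0,m(0,t))| \,&\le\, C(t^{-1/4}+Rt^{-1/2})~,
  && t\ge1~.
\end{align}
\end{theorem}

Theorem~\ref{thmGS} follows at once. By the Galilean change, \eqref{main1}
holds for every solution. It gives the first assertion and \eqref{GSa}, and
together with \eqref{main2} it gives \eqref{GSb}. By \eqref{main3}, the set
in \eqref{GSc} lies in the interval
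$[0,\,1+C\epsilon^{-4}+CR^2\epsilon^{-2}]$, which does not depend on $T$.

The original proof of Theorem~\ref{thmGS} starts from the local energy
balance. The Biot-Savart law and a formula for the pressure are used to bound
the energy flux by the geometric mean of the energy density and the
dissipation. A Riccati inequality for the time-integrated flux, taken
from the theory of extended dissipative systems \cite{GS0}, and an
interpolation between $L^2$ and $\BMO$ complete the argument. The closest work
to ours is the sequel \cite{GS2}, which gives the simplest previous approach
that we know. There the abstract theory is replaced by weighted energy
estimates, which still rest on the Biot-Savart law and the pressure formula.
Uniform boundedness is also proved in \cite{GS2}, by adding weighted enstrophy
estimates and a Gaussian upper bound for the fundamental solution of the
vorticity equation. That paper goes on to establish uniform decay of the
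vorticity and exponential convergence to a shear flow; see also
\cite[Theorem~1.3]{Ga}. Thus it is the proof of Theorem~\ref{main} that is
new, and not its conclusions.

We do not use the energy balance of \eqref{NS} at all. Let $\omega$ be the
vorticity, $\ho=\omega-\langle\omega\rangle$ its oscillating part, and
$H=\partial_t-\partial_1^2$ the heat operator on the line. Because of
\eqref{zero}, the enstrophy flux $\langle u_1\omega^2\rangle$ and the force
$Hm$ acting on the mean flow are both {\em quadratic} in the oscillating part
of the solution, and this is the part that viscosity controls through
Wirtinger's inequality. If $[\,\cdot\,]$ denotes an average against a
weight of large but {\em fixed} width, we find
\[
  H[\omega^2] \,\le\, -[\ho^2]~,\qquad [\,|Hm|\,] \,\le\, [\ho^2]~.
\]
Hence $[\omega^2]\pm[m]$ are subsolutions of the heat equation, and $m$ is
bounded. Both remaining estimates come from one more subsolution, a linear
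combination of $[m^2]$ and $[\omega^2]$.

Several ingredients are borrowed. The splitting of the flow into a mean and an
oscillating part goes back to \cite{AM}, and the use of \eqref{zero} to
compare fluxes with dissipation is central to \cite{GS1,GS2}. Slowly varying
weights are standard for equations on unbounded domains \cite{Ze,Ga}, and
the factor $t$ in the proof of \eqref{decay} is Bernstein's classical device.
Our argument is specific to \eqref{NS} and says nothing about the abstract
systems also treated in \cite{GS1}.

Section~\ref{sec2} fixes the notation and contains two elementary
estimates of the velocity in terms of the vorticity. The differential
inequalities are derived in Section~\ref{sec3}, and Theorem~\ref{main} is
proved in Section~\ref{sec4}. A short appendix deals with the time interval
$[0,1]$, on which the vorticity need not be bounded.

\section{Velocity and vorticity in the cylinder}\label{sec2}

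Besides global existence, we take for granted two standard facts.

The first is parabolic smoothing \cite[Proposition~4.1]{KNSS}: for all integers
$k,\ell\ge0$ and all $T>0$, the function
\begin{equation}\label{smooth}
  t^{k/2+\ell}\,\nabla^k\partial_t^\ell u\quad
  \hbox{is bounded on }\O\times(0,T]~,
\end{equation}
by a constant that may depend on $T$. In particular, \eqref{NS} holds
classically for $t>0$, and the differentiations and integrations by parts below
are legitimate.

The second is the maximum principle \cite[Chapter~3]{PW}: if $f$ is smooth and
bounded on $\R^n\times[1,T]$, and $\partial_tf+b\cdot\nabla f\le\Delta f$
for some bounded vector field $b$, then $f\le\sup f(\cdot,1)$.

Let us recall why $c=\langle u_1\rangle$ is constant. It is independent of $x_1$
because $\div u=0$. By \eqref{NS}, $c'(t)=-\partial_1\langle u_1^2+p\rangle$,
and this must vanish since an affine function in $\BMO$ is constant.

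From now on we assume \eqref{zero}. For any function $g$ we set
$\widehat g=g-\langle g\rangle$. With $\omega=\curl u=\partial_1u_2-\partial_2u_1$,
we have
\[
  u \,=\, (0,m)+\hu~,\qquad \omega \,=\, \partial_1m+\ho~,\qquad
  \div\hu \,=\, 0~,\qquad \curl\hu \,=\, \ho~.
\]
The vorticity satisfies $\partial_t\omega+u\cdot\nabla\omega=\Delta\omega$, so
the maximum principle gives
\begin{equation}\label{Mdef}
  |\omega(x,t)| \,\le\, M \,:=\, \max\bigl(1,\|\omega(1)\|_{L^\infty}\bigr)~,
  \qquad x\in\O~,\quad t\ge1~.
\end{equation}
The second component of \eqref{NS} can be written as
$\partial_tu_2+u_1\omega+\partial_2(p+\frac12|u|^2)=\Delta u_2$. Averaging in
$x_2$ and using \eqref{zero}, we obtain
\begin{equation}\label{meq}
  Hm \,=\, -\langle u_1\ho\rangle~,\qquad\hbox{where}\quad
  H \,=\, \partial_t-\partial_1^2~.
\end{equation}

We fix once and for all the weight and the associated average
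\[
  \rho(y) \,=\, \frac{\delta}{\pi\cosh(\delta y)}~,\qquad
  \delta \,=\, \frac1{2M}~,\qquad [g] \,=\, \rho*\langle g\rangle~,
\]
where $*$ is the convolution in $x_1$. Thus $[g]$ is a function of $(x_1,t)$,
and $H[g]=[\partial_tg-\Delta g]$. The weight satisfies
\[
  \int_\R\rho\dd y=1~,\qquad |\rho'|\le\delta\rho~,\qquad
  |\rho''|\le\delta^2\rho~,\qquad \int_\R|y|\rho\dd y\le 3M~.
\]
Since $\rho\ge1/(8M)$ on $[-1,1]$, we also have
\begin{equation}\label{local}
  \int_{a-1}^{a+1}\langle g\rangle\dd x_1 \,\le\, 8M\,[g](a)~,
  \qquad a\in\R~,\quad g\ge0~.
\end{equation}
Finally, Wirtinger's inequality on $\T$, whose constant is
$1/(4\pi^2)<1/2$, implies
\begin{equation}\label{W}
  [\widehat g^{\,2}] \,\le\, \tfrac12\,[|\nabla g|^2]~.
\end{equation}

\begin{lemma}\label{l:L2}
For $t\ge1$ one has $[|\nabla u|^2]\le2[\omega^2]$ and $[|\hu|^2]\le[\ho^2]$.
\end{lemma}

\begin{proof}
Let $v=u$ or $v=\hu$. Since $\div v=0$, we have
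$|\nabla v|^2=(\curl v)^2+2(\partial_1v_1)^2+2\partial_1v_2\,\partial_2v_1$
and $\langle\partial_1v_2\,\partial_2v_1\rangle=\langle v_1\partial_1^2v_1\rangle$.
Hence
\[
  \langle|\nabla v|^2\rangle \,=\, \langle(\curl v)^2\rangle
  +\partial_1^2\langle v_1^2\rangle~.
\]
We convolve with $\rho$. As $\langle v_1\rangle=0$, the last term contributes
$\rho''*\langle v_1^2\rangle\le[v_1^2]\le\frac12[|\nabla v|^2]$. Thus
$[|\nabla v|^2]\le2[(\curl v)^2]$. The choice $v=u$ gives the first claim,
and $v=\hu$ gives the second in view of \eqref{W}.
\end{proof}

\begin{lemma}\label{l:sup}
For $t\ge1$, $x\in\O$ and $0<r\le1/2$, one has
\[
  |\hu(x,t)| \,\le\, 2Mr+\frac2r\Bigl(M\,[\omega^2](x_1,t)\Bigr)^{1/2}~.
\]
\end{lemma}

\begin{proof}
Let $D_s$ be the disk of center $x$ and radius $s\le r$, and let $A(s)$ be the
mean of $\hu$ over $\partial D_s$. Since
$\Delta\hu=(-\partial_2\ho,\partial_1\ho)$ and $|\ho|\le2M$, two applications of the
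divergence theorem give
\[
  |A'(s)| \,=\, \frac1{2\pi s}\Bigl|\int_{D_s}\Delta\hu\Bigr|
  \,\le\, \frac1{2\pi s}\int_{\partial D_s}|\ho| \,\le\, 2M~.
\]
So $\hu(x,t)$ differs by at most $2Mr$ from the mean of $\hu$ over $D_r$. By
the Cauchy-Schwarz inequality and \eqref{local}, the square of that mean is at most
$8M(\pi r^2)^{-1}[|\hu|^2](x_1,t)$. It remains to note that
$[|\hu|^2]\le[\ho^2]\le[\omega^2]$.
\end{proof}

\section{The averaged enstrophy as a subsolution}\label{sec3}

We now introduce the averaged enstrophy and the part of it that is due to the
oscillations,
\begin{equation}\label{ZY}
  Z \,=\, [\omega^2]~,\qquad Y \,=\, [\ho^2]~,\qquad\hbox{so that}\quad
  Z \,=\, [(\partial_1m)^2]+Y~.
\end{equation}
Note that $0\le Z\le M^2$ for $t\ge1$. The whole proof rests on the next
observation.

\begin{proposition}\label{p:key}
For $t\ge1$ one has
\begin{equation}\label{key}
  HZ \,\le\, -Y~,\qquad [\,|Hm|\,] \,\le\, Y~.
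\end{equation}
\end{proposition}

\begin{proof}
As $u_1=\hu_1$, the Cauchy-Schwarz inequality and Lemma~\ref{l:L2} give
$[\,|u_1\ho|\,]\le Y$. The second inequality therefore follows from \eqref{meq}.
For the first one, we average the identity
$(\partial_t-\Delta)\omega^2=-2|\nabla\omega|^2-\div(u\omega^2)$ and find
\[
  HZ \,=\, -2[|\nabla\omega|^2]-\rho'*\langle u_1\omega^2\rangle~.
\]
By \eqref{zero}, we may subtract $\langle\omega\rangle^2$ from $\omega^2$ in the
flux, so that
\[
  |\langle u_1\omega^2\rangle| \,=\,
  \bigl|\bigl\langle u_1\ho\,(\omega+\langle\omega\rangle)\bigr\rangle\bigr|
  \,\le\, 2M\langle|u_1\ho|\rangle~.
\]
Using \eqref{W} and $|\rho'|\le\delta\rho$, we conclude that
$HZ\le-4Y+2M\delta\,Y\le-Y$.
\end{proof}

To exploit the right-hand side of such an inequality, we shall use the usual
cutoff argument.

\begin{lemma}\label{l:cut}
Let $0\le t_0<T$, and let $F:\R\times[t_0,T]\to[0,N]$ be continuous, and smooth
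for $t>t_0$. If $HF\le-g$ for some continuous $g\ge0$ on $\R\times(t_0,T]$, then
\[
  \int_{t_0}^T\!\int_{-L}^Lg\dd x_1\dd t \,\le\, C_0NL
  \qquad\hbox{for all }L\ge T^{1/2}~,
\]
where $C_0$ is a universal constant.
\end{lemma}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$.
Multiplying by $\chi(x_1/L)$ and integrating by parts, we bound the left-hand
side by $NL\|\chi\|_{L^1}+NTL^{-1}\|\chi''\|_{L^1}$.
\end{proof}

\section{Uniform bounds and convergence to equilibria}\label{sec4}

This section contains the proof of Theorem~\ref{main}. We take $t\ge1$ unless
otherwise stated.

\medskip\noindent{\bf Proof of \eqref{main1}.}
By \eqref{key}, we have $H(Z\pm[m])\le0$ for both signs. Since $Z\ge0$, the
maximum principle gives $|[m]|\le M^2+\|u(1)\|_{L^\infty}$. Moreover
$|\partial_1m|=|\langle\omega\rangle|\le M$, so that
$|m-[m]|\le M\int|y|\rho\dd y\le3M^2$. Thus
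\begin{equation}\label{Kdef}
  |m| \,\le\, K \,:=\, \|u(1)\|_{L^\infty}+4M^2~.
\end{equation}
Lemma~\ref{l:sup} with $r=1/2$ shows that $|\hu|\le5M^2$, and therefore
\begin{equation}\label{explicit}
  \|u(t)\|_{L^\infty} \,\le\, \|u(1)\|_{L^\infty}+9M^2~,\qquad t\ge1~.
\end{equation}
For $t\in[0,1]$, the solution is bounded by continuity. \qed

\medskip\noindent{\bf Proof of \eqref{main2}.}
The function
\[
  \Phi \,=\, [m^2]+2(K+1)Z
\]
is nonnegative and bounded on $\R\times[1,\infty)$. Since
$H(m^2)=2mHm-2(\partial_1m)^2$, it follows from \eqref{key}, \eqref{Kdef} and
\eqref{ZY} that
\begin{equation}\label{Phi}
  H\Phi \,\le\, 2KY-2[(\partial_1m)^2]-2(K+1)Y \,=\, -2Z~.
\end{equation}
Let $T>1$ and $L=R+T^{1/2}\ge R+1$. We integrate \eqref{local}, with
$g=|\nabla u|^2$, over $a\in[-L,L]$, and then apply Lemmas~\ref{l:L2}
and~\ref{l:cut}. This gives
\[
  \int_1^T\!\!\int_{B_R}|\nabla u|^2\dd x\dd t \,\le\,
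  4M\int_1^T\!\!\int_{-L}^L2Z\dd x_1\dd t \,\le\, CL~.
\]
The contribution of the times $t\le\min(T,1)$ obeys the same bound, by
Lemma~\ref{l:short} below. \qed

\medskip\noindent{\bf Proof of \eqref{main3}.}
By \eqref{Phi} and \eqref{key}, we have $H(\Phi+2tZ)\le2tHZ\le0$. The maximum
principle shows that $\Phi+2tZ\le C$, and hence
\begin{equation}\label{decay}
  Z(x_1,t) \,\le\, C/t~,\qquad x_1\in\R~,\quad t\ge1~.
\end{equation}
Lemma~\ref{l:sup} with $r=\frac12t^{-1/4}$ now yields $|\hu|\le Ct^{-1/4}$. On
the other hand, by \eqref{local} and \eqref{ZY},
\[
  \int_{a-1}^{a+1}|\partial_1m|\dd x_1 \,\le\, \bigl(16M\,Z(a,t)\bigr)^{1/2}
  \,\le\, Ct^{-1/2}~,\qquad a\in\R~.
\]
Thus $|m(x_1,t)-m(0,t)|\le C(1+R)t^{-1/2}$ for $|x_1|\le R$. Adding the two
estimates, we obtain \eqref{main3}. \qed

\begin{remark}
The quantitative form of \eqref{GSc} given in \cite[Corollary~8.4]{GS1} follows
as well. There one takes $T\ge1$, $R=T^a$ and $\epsilon=T^{-b}$, with $a,b>0$ and
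$a/2+b<\sigma<1/4$, and the exceptional set is shown to have measure
$O(T^{3/4+\sigma})$. By \eqref{main3} this set is contained in $[0,CT^{4\sigma}]$,
and $4\sigma<3/4+\sigma$. We also note that \eqref{explicit} is quadratic in the
vorticity bound, whereas the velocity bound in \cite[Theorem~1.2]{GS2} is cubic.
\end{remark}

\section{Appendix: the initial layer}\label{sec5}

For data that are only bounded and uniformly continuous, \eqref{smooth} gives
$|\nabla u|^2\le C/t$ near $t=0$, which is not integrable. We compare $u$ with the
solution of the heat equation instead.

\begin{lemma}\label{l:short}
Estimate \eqref{main2} holds for $0<T\le1$.
\end{lemma}

\begin{proof}
Let $v(t)=e^{t\Delta}u_0$. Then $|v|\le\|u_0\|_{L^\infty}$ and
$H\langle|v|^2\rangle=-2\langle|\nabla v|^2\rangle$, so Lemma~\ref{l:cut} with
$L=R+T^{1/2}$ gives \eqref{main2} for $v$. Extending all functions periodically
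to $\R^2$, we have by definition of a mild solution
\[
  u(t)-v(t) \,=\, -\sum_{\ell=1}^2\int_0^t
  \partial_\ell\KK(t-s)*(u_\ell u)(s)\dd s~.
\]
Here $*$ is the convolution in $\R^2$, and $\KK(t)$ is the Oseen kernel, that is,
the kernel of $e^{t\Delta}\P$ where $\P$ is the Leray projection. It satisfies
$|\nabla\KK(x,t)|\le C(|x|^2+t)^{-3/2}$, see \cite[Section~3]{KNSS}, so that
$\|\nabla\KK(t)\|_{L^1}\le Ct^{-1/2}$. We differentiate, move $\partial_\ell$ onto
$u_\ell u$, and use \eqref{smooth}. For $0<t\le1$ we obtain
\[
  \|\nabla(u-v)(t)\|_{L^\infty} \,\le\,
  \int_0^t\|\nabla\KK(t-s)\|_{L^1}\|(u\cdot\nabla)u(s)\|_{L^\infty}\dd s
  \,\le\, \int_0^t\frac{C\dd s}{\sqrt{s(t-s)}} \,=\, C\pi~.
\]
The integral of $|\nabla(u-v)|^2$ over $B_R\times[0,T]$ is therefore at most $CR$.
\end{proof}

\end{document}
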